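\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{remark}{Remark}[section]
\newcommand{\E}{\mathbb E}
\newcommand{\Pp}{\mathbb P}
\newcommand{\cF}{\mathcal F}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\T}{^{\top}}

\title{On the divergence of the ensemble Kalman filter\\ with large-dimensional states}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine when the square root ensemble Kalman filter loses track of a linear signal whose dimension is proportional to the ensemble size. The signal consists of $n$ copies of an arbitrary observable system with nondegenerate noise. The copies are filtered jointly, with simulated model noise, a fixed inflation factor, and more members than the inflated dynamics has non-decaying modes. The ensemble covariance is first shown to reach a steady state. From this state we compute a number $r$ and prove that the growth factor per step of the mean squared error tends to $\max(1,r)$ as $n\to\infty$. The error per coordinate is bounded uniformly in time and in large $n$ if and only if $r<1$. In that case we also find its limit.
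\end{abstract}

\tableofcontents

\section{Introduction}

Let a $p$-dimensional signal $x_t$ and its observations $y_t$ satisfy
\begin{equation}\label{model}
x_{t+1}=Ax_t+\xi_{t+1},\qquad y_t=Hx_t+\eta_t,\qquad t\ge1,
\end{equation}
where $x_1=\xi_1$ and the vectors $\xi_t\sim\mathcal N(0,\Sigma)$, $\eta_t\sim\mathcal N(0,I)$ are independent. For large $p$, the usual way of tracking $x_t$ is the ensemble Kalman filter \cite{Ev}, which replaces Kalman's covariance by the sample covariance of $N+1$ simulated members.

We study its square root form \cite{Ti}. The forecast ensemble is described by its mean $\hat x_t$ and by a $p\times N$ matrix $X_t$, which holds the deviations from the mean in an orthonormal basis of contrasts, divided by $\sqrt N$. With $S=H\T H$, $P_t=X_tX_t\T$ and $K_t=P_tH\T(I+HP_tH\T)^{-1}$, one cycle is
\begin{equation}\label{filter}
\begin{gathered}
\hat x_{t+1}=A\{\hat x_t+K_t(y_t-H\hat x_t)\},\\
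X_t^a=X_t(I+X_t\T SX_t)^{-1/2},\qquad
X_{t+1}=\sqrt\rho\,(AX_t^a+\Sigma^{1/2}W_{t+1}).
\end{gathered}
\end{equation}
Here $\hat x_1=0$, $X_0^a=0$, and the entries of the $W_t$ are independent $\mathcal N(0,1/N)$ variables, independent of \eqref{model}. The constant $\rho>0$ is the \emph{inflation factor} \cite{AA}. Other square root updates multiply $X_t^a$ on the right by an orthogonal matrix, which does not change the law of $(\hat x_t,P_t)$.

Sampling errors make the ensemble overconfident \cite{HM}. The error $e_t=x_t-\hat x_t$ may then grow while $P_t$ stays small. This is called \emph{filter divergence}, and inflation is the standard remedy. The basic question is: for a given model and a given ensemble size, which values of $\rho$ keep the error bounded?

For fixed $p$ and $t$, the uninflated filter tends to the Kalman filter as $N\to\infty$, see \cite{KM}. The bias created in one analysis step is studied in \cite{FB,SB}. As \cite[\S\S1, 2.2]{RBC} points out, it is unclear how the dependence created between members affects the need for inflation in later cycles, and $\rho$ is tuned or estimated in practice.

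An example shows that the ``$p$ fixed'' picture can mislead. Observe all coordinates. Let half of them be white noise of variance one, and let the other half be autoregressions with coefficient $(1+1/800)^{1/2}$ and noise variance $5\times10^{-7}$. Take $N=100p$ and $\rho=1$. The Kalman filter has a bounded error. Section~\ref{sec:bounds} shows that the mean squared error of \eqref{filter} is exponentially unbounded in time once $p$ is large.

Our aim is an exact criterion when $p/N$ is a fixed number, which may exceed one. The closest earlier result is that of Majda and Tong \cite{MT}. They bound the error of a filter augmented by inflations and a spectral projection, provided $N$ exceeds a sufficiently large multiple of an effective dimension. The long-time estimates of \cite{BD,DH,DNR} treat the ensemble covariance as a random perturbation of the Riccati equation, in one dimension or with constants depending on the dimension. Those of \cite{CSW} concern signals without model noise. In several dimensions these works give sufficient conditions. We obtain a necessary and sufficient condition, the growth rate above the threshold, and the limiting error below it. The price is that we work with $n$ copies of a fixed, otherwise general, system.

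On the technical side, one forecast step is an information-plus-noise matrix \cite{DS,HLNV}. Large-dimensional limits of other random matrix recursions appear in \cite{VH,GBL}. The difficulty here is the infinite horizon, and it has two parts. First, the limiting equations run both forward and backward in time. We show that they forget their boundary data, by a contraction argument for concave maps in the spirit of \cite{Kr}; compare \cite{Bo} for the Riccati equation itself. Second, spectral statistics describe an average direction, whereas a single unstable direction is enough for divergence. We show that a direction growing faster than the average would force a noncommutative rational identity in the limit, and we exclude this by a theorem of Mai, Speicher and Yin \cite{MSY}. As in \cite{MT}, the error is measured in a regularized Mahalanobis norm.

Section~\ref{sec:main} contains the steady state and the criterion. Section~\ref{sec:bounds} gives bounds on the growth rate and treats the example. The limiting error is found in Section~\ref{sec:error}. The lemmas are proved in Section~\ref{sec:proofs}, and Section~\ref{sec:end} discusses the scope of the results. The Appendix supplies the estimate for one forecast step.

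\section{Large-dimensional asymptotics}\label{sec:main}

Fix a base model $(A,H,\Sigma)$ of dimension $d$ and an integer $\kappa\ge1$. The $n$-th system has coefficients $A\otimes I_n$, $H\otimes I_n$, $\Sigma\otimes I_n$, and
\[
p=nd,\qquad N=n\kappa .
\]
We identify a $d\times d$ matrix $T$ with $T\otimes I_n$ and write $\av{\cdot}=N^{-1}\tr(\cdot)$. For such a matrix $\av T$ does not depend on $n$. Put $F=\sqrt\rho A$ and $Q=\rho\Sigma$. We assume throughout:
\begin{enumerate}
\item[(A1)] $\Sigma$ is positive definite and $(A,H)$ is observable;
\item[(A2)] the $d\times d$ matrix $F$ has fewer than $\kappa$ eigenvalues of modulus at least one, counted with multiplicity.
\end{enumerate}
Condition (A2) is automatic if $p<N$.

Let $\cF_t=\sigma(W_1,\dots,W_t)$. The operator and nuclear norms are $\|\cdot\|$ and $\|\cdot\|_1$. Constants $c,C>0$ and $\theta\in(0,1)$ never depend on $n$ or $t$. A term $o(1)$ tends to zero as $n\to\infty$, uniformly in time and in the conditioning. For $\lambda,P\succeq0$ define
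\[
G(\lambda,P)=(I+\lambda^{1/2}P\lambda^{1/2})^{-1},\qquad
R(\lambda,P)=\lambda(I+P\lambda)^{-1}=\lambda^{1/2}G(\lambda,P)\lambda^{1/2}.
\]
Thus $X_t^aX_t^{a\top}=R(P_t,S)$. Let $E_t=(I+P_tS)^{-1}$ and $\Phi_{t,s}=AE_{t-1}\cdots AE_s$, with $\Phi_{s,s}=I$. Since $e_{t+1}=AE_t(e_t-P_tH\T\eta_t)+\xi_{t+1}$,
\begin{equation}\label{cov}
\E[e_te_t\T\mid\cF_t]=\sum_{s\le t}\Phi_{t,s}\Sigma\Phi_{t,s}\T+\sum_{s<t}\Phi_{t,s}P_sSP_s\Phi_{t,s}\T .
\end{equation}

\subsection{The steady state of the ensemble}

The steady state is described by matrices $\lambda_j,\pi_j\succeq0$ and numbers $a_j,b_j>0$, where $j$ counts steps into the past:
\begin{equation}\label{sys}
\begin{aligned}
\pi_j&=a_jFR(\pi_{j+1},S)F\T+b_jQ, & 1/a_j&=1+\av{QR(\lambda_j,\pi_j)},\\
\lambda_{j+1}&=a_jF\T R(\lambda_j,b_jQ)F+S, & b_j&=1-\av{\pi_jR(\lambda_j,\pi_j)} .
\end{aligned}
\end{equation}
A solution is \emph{bounded by $L$} if $\|\lambda_j\|,\|\pi_j\|,1/b_j\le L$ for all $j$. To compare two covariance matrices we use
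\[
\delta(\lambda;P,\pi)=\sup\bigl\{|\av{T\{G(\lambda,P)-G(\lambda,\pi)\}}|:\ T\in\mathbb R^{d\times d},\ \|T\|\le1\bigr\}.
\]

\begin{theorem}\label{th:steady}
For each $d\times d$ matrix $\Lambda\succeq0$, the system \eqref{sys} has a unique bounded solution on $j\ge0$ with $\lambda_0=\Lambda$. It converges geometrically to the unique constant solution $(\lambda_*,\pi_*,a_*,b_*)$, and $\lambda_*\succ0$. For every $\varepsilon>0$ and all sufficiently large fixed $m$,
\[
\Pp\{\delta(\Lambda;P_t,\pi_0)>\varepsilon\mid\cF_{t-m}\}=o(1),\qquad t\ge m .
\]
\end{theorem}

With $a_j=b_j=1$, the left column of \eqref{sys} would be the pair of Riccati equations of the Kalman smoother. The factors $a_j,b_j\le1$ measure what sampling removes from the propagated covariance and from the model noise. Scalar matrices $\Lambda$ give the Stieltjes transform of the limiting spectral distribution of $P_t$, with no relation imposed between $n$ and $t$.

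Two lemmas are needed; both are proved in Section~\ref{sec:proofs}. A solution on $[0,k]$ means that the right column of \eqref{sys} holds for $j\le k$ and the left column for $j<k$. We allow $p\times p$ matrices there.

\begin{lemma}\label{lem:norm}
For all $t$, $\|X_t\|\le C(1+\max_{t-d<s\le t}\|W_s\|)$, where $W_s=0$ for $s\le0$.
\end{lemma}

\begin{lemma}\label{lem:forget}
For each $L$ there are $C$ and $\theta$, independent of $n$ and $k$, with the following properties.
\begin{enumerate}
\item[(a)] If $\Lambda\succeq0$ and the $p\times N$ matrix $B$ have norms at most $L$, there is a unique solution on $[0,k]$ with $\lambda_0=\Lambda$ and $\pi_k=a_kBB\T+b_kQ$. It is bounded by $C$.
\item[(b)] For two solutions on $[0,k]$ bounded by $L$,
\[
\|\lambda_j-\lambda_j'\|+\|\pi_j-\pi_j'\|\le
\begin{cases}C\theta^{j}&\text{if }\pi_k/b_k=\pi_k'/b_k',\\ C\theta^{k-j}&\text{if }\lambda_0=\lambda_0'.\end{cases}
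\]
If $\lambda_0,\lambda_0'\succeq I/L$, the first bound can be multiplied by $\|\lambda_0-\lambda_0'\|$.
\end{enumerate}
\end{lemma}

By Lemma~\ref{lem:norm} and the standard tail bound for Gaussian matrices, all moments of $\|P_t\|$ are bounded, and we can fix $M$ such that $\Pp(\|P_t\|>M\mid\cF_{t-d})=o(1)$.

\begin{proof}[Proof of Theorem~\ref{th:steady}]
Take $B=0$ in Lemma~\ref{lem:forget}(a). The solution consists of $d\times d$ matrices. By the second bound in (b), it converges as $k\to\infty$, and the limit is the only bounded solution on $j\ge0$. Write $\Gamma(\Lambda)=\lambda_1$. By uniqueness, the shifted sequence is the solution starting from $\Gamma(\Lambda)$, so $\lambda_j=\Gamma^j(\Lambda)$.

The first bound in (b) passes to the limit. Applied to $\Lambda$ and $\Gamma(\Lambda)$, it gives geometric convergence to a constant solution. Applied to two arbitrary starting points, it gives uniqueness of that solution. The kernel of $\lambda_*$ is $F$-invariant and contained in $\ker H$, so it is trivial. We also record that
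\begin{equation}\label{lip}
\|\Gamma^j(\Lambda)-\lambda_*\|\le C\theta^j\|\Lambda-\lambda_*\|\qquad\text{for $\Lambda$ near $\lambda_*$.}
\end{equation}

Now take $(\lambda,a,b)=(\lambda_j,a_j,b_j)$ and $\lambda'=\lambda_{j+1}$ from any bounded solution whose $\lambda_0$ is $d\times d$. For $P\succeq0$ put $P^\circ=aFR(P,S)F\T+bQ$, so that $\pi_j=\pi_{j+1}^\circ$. Since $G^2\preceq G$, there is a $d\times d$ contraction $J$ with $\sqrt a\,G(\lambda,bQ)\lambda^{1/2}F=J\lambda'^{1/2}$. Woodbury's formula and the identity $R(R(P,S),\lambda'-S)=R(P,\lambda')$ give
\begin{equation}\label{wood}
G(\lambda,P^\circ)=G(\lambda,bQ)-J\{I-G(\lambda',P)\}J\T .
\end{equation}
Apply Proposition~\ref{prop:step} with $B=FX_s^a$. By \eqref{wood} and the right column of \eqref{sys}, its discrepancy $\varepsilon^\circ$ is at most $C\delta(\lambda';P_s,\pi_{j+1})$. Hence, for any $\cF_s$-measurable $p\times p$ matrix $T$,
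\begin{align}
\E\bigl[|\tr T\{G(\lambda_j,P_{s+1})-G(\lambda_j,P_s^\circ)\}|^2\bigm|\cF_s\bigr]^{1/2}
&\le C\|T\|_1\{\delta(\lambda_{j+1};P_s,\pi_{j+1})+N^{-1/2}\},\label{step1}\\
\E\bigl[\delta(\lambda_j;P_{s+1},\pi_j)^2\bigm|\cF_s\bigr]^{1/2}
&\le C\{\delta(\lambda_{j+1};P_s,\pi_{j+1})+N^{-1/2}\}.\label{step2}
\end{align}
The second line follows from the first and \eqref{wood}, because the supremum defining $\delta$ is over a space of fixed dimension.

Let $k=m-d-1$ and $B=FX^a_{t-k-1}$. Given $\cF_{t-m}$, we have $\|B\|\le\|F\|\sqrt M$ with probability $1-o(1)$. Condition on $\cF_{t-k-1}$ and use the solution of Lemma~\ref{lem:forget}(a) for this $B$. At the first step $\varepsilon^\circ=0$, so $\delta(\lambda_k;P_{t-k},\pi_k)=O(N^{-1/2})$ in $L^2$. Then $k$ applications of \eqref{step2} give the same order for $\delta(\Lambda;P_t,\pi_0)$, with a constant depending on $k$. By Lemma~\ref{lem:forget}(b), this $\pi_0$ is within $C\theta^k$ of the one in the theorem.
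\end{proof}

\subsection{The divergence threshold}

From the solution with $\lambda_0=\Lambda$, form
\[
\omega_j=\prod_{i<j}\frac1{\rho a_i},\qquad U_\Lambda(z)=\sum_{j\ge0}\omega_jz^j .
\]
Write $U=U_S$, and define numbers $f_j$ and $r$ by
\begin{equation}\label{defr}
\frac1{U(z)}=1-\frac z\rho-z\sum_{j\ge0}f_jz^j,\qquad r=\limsup_{j\to\infty}|f_j|^{1/j}.
\end{equation}
The main result of the paper is as follows.

\begin{theorem}\label{th:main}
The function $U$ extends meromorphically to $\mathbb C$, and $1/r$ is its smallest positive zero ($r=0$ if there is none). Moreover,
\begin{equation}\label{rate}
\lim_{n\to\infty}\ \limsup_{t\to\infty}\ (\E|e_t|^2)^{1/t}=\max(1,r).
\end{equation}
If $r<1$, then $\sup_{n\ge n_0}\sup_tN^{-1}\E|e_t|^2<\infty$ for some $n_0$. If $r\ge1$, then $N^{-1}\E|e_t|^2\to\infty$ as $n,t\to\infty$.
\end{theorem}

In \eqref{rate}, time tends to infinity first. For $r>1$, therefore, every sufficiently large finite filter diverges. Among the inflation factors allowed by (A2), those which keep the error per coordinate bounded are exactly those with $r<1$.

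The proof follows the error in each direction. With the coefficients belonging to $\lambda_0=S$, put
\[
V(z,P)=\sum_{j\ge0}V_j(P)z^j=\frac1{U(z)}\sum_{j\ge0}\omega_jR(\lambda_j,P)z^j .
\]
With those belonging to $\lambda_0=\Lambda$, put
\[
\sum_{j\ge0}V_j^\Lambda(P)z^j=\sum_{j\ge0}\omega_jR(\lambda_j,P)z^j-\{U_\Lambda(z)-1\}V(z,P).
\]
Note that $V_j^S=V_j$.

\begin{lemma}\label{lem:prop}
Fix $j$, $\Lambda$ and $\varepsilon>0$. There are $m\ge d$ and events $\Omega_t\in\cF_t$, $t\ge m$, with $\Pp(\Omega_t^c\mid\cF_{t-m})=o(1)$, such that on $\Omega_t$, for large $n$, we have $\|P_t\|\le M$ and
\[
\bigl\|\E[\Phi_{t+h,t}\T R(\Lambda,P_{t+h})\Phi_{t+h,t}\mid\cF_t]-V_h^\Lambda(P_t)\bigr\|\le\varepsilon,\qquad 0\le h\le j .
\]
\end{lemma}

By Theorem~\ref{th:steady}, $\omega_j\av{\Sigma R(\lambda_j,P_t)}\to\omega_{j+1}-\omega_j/\rho$ in probability as $n,t\to\infty$. Comparison with \eqref{defr} gives $\av{\Sigma V_j(P_t)}\to f_j$, and then
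\begin{equation}\label{fj}
\E\av{R(S,P_{t+j})\Phi_{t+j,t}\Sigma\Phi_{t+j,t}\T}\longrightarrow f_j .
\end{equation}
So $f_j\ge0$, and $r$ is the growth factor of an average direction. The next lemma says that no direction grows faster.

\begin{lemma}\label{lem:all}
The function $U$ is meromorphic on $\mathbb C$. There is a set $\mathcal Z\subset\{|z|\ge1/r\}$ without finite accumulation points such that the following holds. For every $\varrho>0$ there are a polynomial $q$ with zeros in $\mathcal Z$ and a constant $C$ for which the coefficient of $z^j$ in $q(z)V(z,P)$ has norm at most $C\varrho^{-j}$. This holds for all $j$, all $n$, and all $P=XX\T$ with $X\in\mathbb R^{p\times N}$ and $\|P\|\le M$. If $\varrho<1/r$, one can take $q=1$.
\end{lemma}

Both lemmas are established in Section~\ref{sec:proofs}.

\begin{proof}[Proof of Theorem~\ref{th:main}]
Since $f_j\ge0$ and $1/U$ is meromorphic, Pringsheim's theorem shows that $1/r$ is a pole of $1/U$ when $r>0$. This is the first assertion. It also shows that $\sum f_j=\infty$ when $r\ge1$. The last assertion then follows from \eqref{cov}, \eqref{fj} and $R(S,P)\preceq S$.

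Put $w_t=(1+\|P_t\|)^{2d}$. We have $\|E_s\|\le1+\|S\|\|P_s\|$. Bound $\|P_s\|$ through \eqref{filter} for $t\le s<t+d$, and by Lemma~\ref{lem:norm} afterwards. This gives
\begin{equation}\label{weight}
\|\Phi_{t+l,t}\|^2\le w_tZ_l\quad(l\ge0),\qquad w_{t+l}\|\Phi_{t+l,t}\|^2\le w_tZ_l\quad(l\ge d),
\end{equation}
where $Z_l$ is a polynomial in $\|W_{t+1}\|,\dots,\|W_{t+l}\|$.

Fix $\zeta>0$, different from $1/r$ and from the moduli of the points of $\mathcal Z$. Choose $\varrho>\zeta$, with $\varrho<1/r$ if $\zeta<1/r$, and take $q$ from Lemma~\ref{lem:all}. Let $j>\max(d,\deg q)$, and apply Lemma~\ref{lem:prop} with $\Lambda=S$ and $\varepsilon=\min(1,\varrho^{-j})$. Below, the constants $C$ do not depend on $j$ or $m$.

Let $s\ge m$, and let $D\succeq0$ be $\cF_s$-measurable, with each moment of $\|D\|$ bounded uniformly in $n$ and $s$. For $l\ge0$ set
\[
D_l=\Phi_{s+l,s}D\Phi_{s+l,s}\T,\qquad \alpha_l=\E\av{D_lR(S,P_{s+l})},\qquad \beta_l=\E\,w_{s+l}\av{D_l}.
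\]
For $l<0$ set $\alpha_l=0$ and $\beta_l=1$. We claim that, for $l\ge0$ and $h=\min(l,j)$,
\begin{align}
\beta_l&\le C(\alpha_l+\dots+\alpha_{l+d-1})+o(1)\beta_{l-m},\label{in1}\\
|(q*\alpha)_l|&\le C\varrho^{-h}\beta_{l-h}+o(1)\beta_{l-h-m},\label{in2}
\end{align}
where $q*\alpha$ is the convolution with the coefficients of $q$.

For \eqref{in1}, suppose that $\|P_t\|,\dots,\|P_{t+d-1}\|\le M$. The vectors $g_i=\Phi_{t+i,t}g$ satisfy $g_{i+1}=Ag_i-AK_{t+i}Hg_i$. By observability,
\[
|g|^2\le C\sum_{i<d}|Hg_i|^2\le C\sum_{i<d}g_i\T R(S,P_{t+i})g_i .
\]
Use this with $t=s+l$. The exceptional event has conditional probability $o(1)$ given $\cF_{t-m}$. By \eqref{weight} and the Cauchy--Schwarz inequality, it contributes $o(1)\beta_{l-m}$; for $l<m$ one uses the moment bounds instead. For \eqref{in2}, condition at time $t=s+l-h$. On $\Omega_t$, Lemma~\ref{lem:prop} produces the coefficient of $z^h$ in $q(z)V(z,P_t)$ up to $C\varepsilon$, and Lemma~\ref{lem:all} bounds it. The event $\Omega_t^c$ is handled as before.

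Write $|\alpha|_\zeta=\sum_{l\ge0}\zeta^l|\alpha_l|$, and suppose that this is finite. Summing \eqref{in1} over finite ranges gives $|\beta|_\zeta\le C|\alpha|_\zeta+1$ for large $n$. Summing \eqref{in2} gives
\[
|q*\alpha|_\zeta\le C+\{C(\zeta/\varrho)^j+o(1)\}|\beta|_\zeta .
\]
The Laurent series of $1/q$ converges absolutely on $|z|=\zeta$, so $|\alpha|_\zeta\le C|q*\alpha|_\zeta$. Taking first $j$ and then $n$ large, we obtain
\begin{equation}\label{alt}
|\alpha|_\zeta<\infty\quad\Longrightarrow\quad|\alpha|_\zeta+|\beta|_\zeta\le C_0,
\end{equation}
with $C_0$ independent of $n$ and of $s\ge m$.

Suppose $\zeta<1/r$. Then $q=1$, and \eqref{in1}--\eqref{in2} bound each $\beta_l$, $l\ge1$, by terms of smaller index. The same summation can thus be done over finite ranges, with no finiteness assumption. Hence
\begin{equation}\label{decay}
\E\,w_{s+l}\av{\Phi_{s+l,s}D\Phi_{s+l,s}\T}\le C\zeta^{-l}.
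\end{equation}
Apply this to the terms of \eqref{cov}, after propagating those with $s<m$ to time $m$. We get $N^{-1}\E|e_t|^2\le C\sum_{l\le t}\zeta^{-l}$. This proves the upper bound in \eqref{rate}, and the uniform bound when $r<1$.

Suppose $\zeta>1/r$, and take $D=\Sigma$. Some partial sum of $\sum f_l\zeta^l$ exceeds $C_0+1$. By \eqref{fj}, $|\alpha|_\zeta>C_0$ when $s$ and $n$ are large, so $|\alpha|_\zeta=\infty$ by \eqref{alt}. Since $\alpha_l\le\|S\|N^{-1}\E|e_{s+l}|^2$, the inner limit in \eqref{rate} is at least $1/\zeta$. It is also at least $1$, because $\E|e_t|^2\ge\tr\Sigma$.
\end{proof}

\section{Bounds and an example}\label{sec:bounds}

The constant solution alone gives two bounds on $r$. Let $\operatorname{spr}$ denote the spectral radius.

\begin{proposition}\label{prop:bounds}
With $\mathcal A=(I+b_*Q\lambda_*)^{-1}A$,
\[
\operatorname{spr}(\mathcal A)^2\le r<\frac1{\rho a_*}.
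\]
In particular $\rho a_*\ge1$ implies $r<1$.
\end{proposition}

\begin{proof}
By Theorem~\ref{th:steady}, $\omega_j(\rho a_*)^j$ has a positive limit. So $U$ is positive on $(0,\rho a_*)$ and has a pole at $\rho a_*$. This gives the upper bound.

For the lower bound, let $\Psi_j=(I+P_{s+j}\lambda_*)^{-1}\Phi_{s+j,s}$. Use \eqref{step1} for the constant solution, together with the identity \eqref{id1} below. For each $d\times d$ matrix $T$, we find $\E\av{T\Psi_{j+1}}-\E\av{T\mathcal A\Psi_j}\to0$ as $n,s\to\infty$. Therefore
\[
\E\av{T\Psi_j}\to\av{T\mathcal A^j(I+\pi_*\lambda_*)^{-1}}.
\]
The matrices $(I+P\lambda_*)^{-1}$ are bounded uniformly in $P\succeq0$. The Cauchy--Schwarz inequality and \eqref{decay} now give $\|\mathcal A^j\|^2\le C\zeta^{-j}$ for every $\zeta<1/r$.
\end{proof}

Take $d=2$, any $\kappa\ge2$, $\rho=1$, $H=I$, $A=\operatorname{diag}(0,\phi)$ and $\Sigma=\operatorname{diag}(1,\sigma)$, where
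\[
\phi^2=1+\frac1{4\kappa},\qquad0<\sigma\le\frac1{45\kappa^2}.
\]
The constant solution is diagonal, by uniqueness. Its first coordinate has $\lambda=1$ and $\pi=b_*\le1$, so $1/a_*\ge1+1/(2\kappa)$. In the second coordinate $\lambda\le1+a_*\phi^2\lambda$, whence $\lambda\le4\kappa+2\le5\kappa$. Proposition~\ref{prop:bounds} gives
\[
r\ge\frac{1+1/(4\kappa)}{\{1+1/(9\kappa)\}^2}>1 .
\]
The case $\kappa=200$ is the example of the Introduction. The noisy coordinates deflate the whole ensemble, and the filter then treats the slowly growing coordinates as if they were decaying.

\section{Asymptotic error: below the threshold}\label{sec:error}

For the solution with $\lambda_0=\Lambda$, let
\[
Y_\Lambda(z)=\sum_{j\ge1}\omega_j\av{SR(\pi_j,\lambda_j)}z^j .
\]
Let $k_0=\av{SR(\pi_0,S)}$, computed for $\lambda_0=S$, and put
\[
h(\Lambda,z)=\{U_\Lambda(z)-1\}\frac{z^{-1}+k_0+Y_S(z)}{U(z)}-Y_\Lambda(z)-\frac1\rho .
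\]

\begin{theorem}\label{th:error}
If $r<1$, the power series of $h(\Lambda,\cdot)$ converges at $z=1$, and as $n,t\to\infty$,
\[
N^{-1}\E\,e_t\T R(\Lambda,P_t)e_t\to h(\Lambda,1),\qquad
N^{-1}\E|e_t|^2\to\lim_{\varepsilon\downarrow0}\varepsilon^{-1}h(\varepsilon I,1).
\]
\end{theorem}

\begin{proof}
By \eqref{decay} with $\zeta>1$, we may pass to the limit in \eqref{cov} separately for each lag $j=t-s$. By Lemma~\ref{lem:prop} and \eqref{defr}, the limits for the first sum have generating function
\[
\frac{U_\Lambda-1}z-\frac{U_\Lambda}\rho-(U_\Lambda-1)\sum_jf_jz^j=\frac{U_\Lambda-1}{zU}-\frac1\rho .
\]
For the second sum, use $\av{PSP\,R(\lambda,P)}=\av{SP}-\av{SR(P,\lambda)}$. If $\lambda\succeq S$, the last term has the form $\av{T\{I-G(\lambda,P)\}}$, so Theorem~\ref{th:steady} gives its limit. The terms $\av{SP}$ cancel in $\av{PSP\,V_j^\Lambda(P)}$ for $j\ge1$. The resulting generating function is $(U_\Lambda-1)(k_0+Y_S)/U-Y_\Lambda$. Adding the two proves the first limit.

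The second limit follows from $0\preceq I-\varepsilon^{-1}R(\varepsilon I,P)\preceq\varepsilon P$, since $N^{-1}\E\|P_t\||e_t|^2$ is bounded by \eqref{decay}.
\end{proof}

\begin{remark}
\upshape Filters are often checked by comparing $\nu_t\T(I+HP_tH\T)^{-1}\nu_t$, where $\nu_t=y_t-H\hat x_t$, with a chi-square law on $\dim y_t$ degrees of freedom. By Theorem~\ref{th:error}, the mean of this statistic differs from $\dim y_t$ by $N\{h(S,1)-k_0\}$ to leading order, although the model is correctly specified.
\end{remark}

\section{Additional proofs}\label{sec:proofs}

\subsection{Proof of Lemma~\ref{lem:norm}}

For $t\le d$ the bound follows from $\|X_s^a\|\le\|X_s\|$. For $t>d$, take a unit vector $g_t\in\mathbb R^N$, and define $g_s=(I+X_s\T SX_s)^{-1/2}g_{s+1}$ and $\varphi_s=X_sg_s$. Then
\[
\varphi_{s+1}=F\varphi_s+Q^{1/2}W_{s+1}g_{s+1},\qquad|g_{s+1}|^2=|g_s|^2+|H\varphi_s|^2 .
\]
Thus $|g_s|\le1$ and $|H\varphi_s|\le1$ for $t-d\le s<t$. Observability bounds $|\varphi_{t-d}|$, and hence $|\varphi_t|$, by $C(1+\max_{t-d<s\le t}\|W_s\|)$.\qed

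\subsection{Proof of Lemma~\ref{lem:forget}}

\emph{Homogeneous variables.} Choose $u_0>0$ and put
\[
u_{j+1}=u_j/a_j,\qquad v_j=b_j/u_j,\qquad\Lambda_j=u_j\lambda_j,\qquad\Pi_j=\pi_j/u_j .
\]
Let $\nu_j=\av{\Pi_jR(\Lambda_j,\Pi_j)}=\av{\Lambda_jR(\Pi_j,\Lambda_j)}$. The system \eqref{sys} becomes
\begin{gather}
\Lambda_{j+1}=F\T R(\Lambda_j,v_jQ)F+u_{j+1}S,\qquad
\Pi_{j-1}=FR(\Pi_j,u_jS)F\T+v_{j-1}Q,\label{h1}\\
u_{j+1}=u_j+\av{QR(\Lambda_j,\Pi_j)},\qquad
v_{j-1}=v_j+\av{SR(\Pi_j,\Lambda_j)},\label{h2}\\
u_jv_j+\nu_j=1.\label{h3}
\end{gather}
Only the equation for $v$ needs a comment. By \eqref{h1},
\[
\nu_j-v_j\av{QR(\Lambda_j,\Pi_j)}=\nu_{j+1}-u_{j+1}\av{SR(\Pi_{j+1},\Lambda_{j+1})}.
\]
Indeed, both sides equal $\av{\Pi R(\Lambda,\Pi)}$ with $\Pi=R(\Pi_{j+1},u_{j+1}S)$ and $\Lambda=F\T R(\Lambda_j,v_jQ)F$. Given the equation for $u$, the equation for $v$ is therefore equivalent to the constancy of $u_jv_j+\nu_j$. Note that \eqref{h1}--\eqref{h3} are invariant under
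\begin{equation}\label{dual}
j\mapsto k-j,\qquad(\Lambda,u,S,F)\leftrightarrow(\Pi,v,Q,F\T).
\end{equation}

\medskip\noindent\emph{Existence and comparison.} In this step $S,Q\succeq0$ and $F$ are arbitrary, and $Q$ may be replaced at $j=k$ by any $Q_k\succeq0$. Write $Q_j=Q$ for $j<k$. Prescribe $x=(\Lambda_0,u_0)$ and $\Pi_k=BB\T/u_{k+1}+v_kQ_k$. At $j=k$, equation \eqref{h3} reads
\begin{equation}\label{vk}
v_k=\av{\{u_{k+1}I_N+B\T R(\Lambda_k,v_kQ_k)B\}^{-1}}.
\end{equation}
Let $\vartheta=(u_1,\dots,u_{k+1},1/v_0,\dots,1/v_k)$, and define the matrices by \eqref{h1}. Summing \eqref{h2}, from $u_0$ and from \eqref{vk} respectively, turns the problem into a fixed point equation $\vartheta=\Theta(x,\vartheta)$.

Each component of $\Theta$ is concave, nondecreasing and homogeneous of degree one in $(x,\vartheta)$. To see this, let $\varphi_k=Bg_{k+1}+Q_k^{1/2}g_k$ and $\varphi_j=F\varphi_{j+1}+Q^{1/2}g_j$, and consider the quadratic form
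\[
g\T\mathcal Jg=u_{k+1}|g_{k+1}|^2+\sum_{j=0}^k|g_j|^2/v_j+\sum_{j=1}^ku_j\varphi_j\T S\varphi_j+\varphi_0\T\Lambda_0\varphi_0 .
\]
It is linear and nondecreasing in $(x,\vartheta)$. If a vector $e$ is added to the right side of the equation for $\varphi_j$, the minimum over $g$ is $e\T R(\Lambda_j,\Pi_j)e$. This settles the components $u_j$.

Under the law $\mathcal N(0,\mathcal J^{-1})$, the covariance of $\varphi_j$ is $R(\Pi_j,\Lambda_j)$; this is the two-filter formula \cite{FP}. The covariance of $g_{k+1}$ is the matrix in \eqref{vk}. So each component $1/v_j$ has the form
\[
1/\tr(T\mathcal J^{-1})=\min\{\tr Z\T\mathcal JZ:\ \tr Z\T T^{1/2}=1\}
\]
for a fixed $T\succeq0$. It has the three properties, and it increases strictly with $u_{k+1}$.

The map $\Theta(x,\cdot)$ preserves a compact box. Indeed $u_j\ge u_0$, and $R(\Lambda,\cdot)\preceq\Lambda$ bounds $u_1,u_2,\dots$ and the $\Lambda_j$ successively from above. Next, $u_j\av{SR(\Pi_j,\Lambda_j)}\le d/\kappa$ bounds the $v_j$ from above, and \eqref{vk} bounds them from below. Brouwer's theorem gives a fixed point.

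Suppose that $\vartheta\le\Theta(x,\vartheta)$ and $\vartheta'\ge\Theta(x,\vartheta')$, both positive. We show that $\vartheta\le\vartheta'$ by the scaling argument of \cite{Ya}. If $\tau=\max_i\vartheta_i/\vartheta_i'>1$, monotonicity and homogeneity give $u_j\le\tau u_j'-(\tau-1)u_0<\tau u_j'$. Strict monotonicity in $u_{k+1}$ then gives $1/v_j<\tau/v_j'$, contradicting the choice of $\tau$.

The fixed point $\vartheta(x)$ is thus unique, nondecreasing and homogeneous. It is superadditive, because $\vartheta(x)+\vartheta(x')\le\Theta(x+x',\vartheta(x)+\vartheta(x'))$. The maps $x\mapsto x_j:=(\Lambda_j,u_j)$ inherit these properties, since $R(\Lambda,vQ)$ is concave, nondecreasing and homogeneous in $(\Lambda,1/v)$.

\medskip\noindent\emph{Proof of (a).} It remains to bound the solution. After a change of basis in $\mathbb R^d$, $F=F_1\oplus F_2$, where $F_1$ has size $d_1<\kappa$ and $\operatorname{spr}(F_2)<1$. The sequence $u_j$ increases and $v_j$ decreases. So \eqref{h1} gives, for the second diagonal blocks,
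\[
\|\Lambda_j^{22}\|\le Cu_j,\qquad\|\Pi_j^{22}\|\le C(v_j+\theta^{k-j}/u_{k+1}).
\]
The quantity $\nu_j$ is nondecreasing in both matrices, and each of them is at most twice its block diagonal part. Hence
\[
1-b_j=\nu_j\le d_1/\kappa+4\av{\Pi_j^{22}\Lambda_j^{22}}\le d_1/\kappa+C(b_j+\theta^{k-j}).
\]
Thus $b_j\ge c$ when $k-j\ge j_0$, for a constant $j_0$.

For these indices $\lambda_{j+1}\preceq S+F\T(cQ)^{-1}F$. For the others $\lambda_{j+1}\preceq S+F\T\lambda_jF$. So all $\lambda_j$ and $1/a_j$ are bounded. Now \eqref{vk} gives $b_k\ge c$, and $b_j\ge b_ku_j/u_k\ge c$ for $k-j<j_0$. Finally $\pi_j\preceq FR(\pi_{j+1},S)F\T+Q$. This Riccati recursion is monotone, and by observability its iterates from $CI$ are bounded.

\medskip\noindent\emph{Proof of (b).} Any solution on $[0,k]$ solves the problem above with $B=0$ and $Q_k=\pi_k/b_k$, the number $a_k$ playing no role. Suppose that $Q_k$ is the same for the two solutions, and let $u_0=u_0'=1$. For $i+d\le k$, the problem on $[i,k]$ defines a map $\mathcal T$ which sends $x_i$ to $x_{i+d}$ and $x_i'$ to $x_{i+d}'$. It is nondecreasing, homogeneous and superadditive.

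The solution with data $(0,1)$ has $u_j\ge1$, and $v_j\le1$ by \eqref{h3}. After $d$ steps its matrix therefore dominates the $d$-th iterate from $0$ of $\Lambda\mapsto F\T R(\Lambda,Q)F+S$. That iterate is positive definite by observability. On the other hand $x_{i+d}\le Cu_i(I,1)$, by boundedness. It follows that
\begin{equation}\label{minor}
\mathcal T(0,u_i)\ge cu_i(I,1)\ge c'x_{i+d}.
\end{equation}

Suppose $\alpha x_i\le x_i'\le\beta x_i$, with $0<\alpha<\beta$. The differences $x_i'-\alpha x_i$ and $\beta x_i-x_i'$ are nonnegative, with sum $(\beta-\alpha)x_i$. So one of them dominates $\frac12(\beta-\alpha)(0,u_i)$. By superadditivity and \eqref{minor}, at index $i+d$ we can raise $\alpha$ or lower $\beta$ by $c'(\beta-\alpha)/2$. At $i=d$ we can start with $c\le\alpha<\beta\le C$. Hence $\beta/\alpha-1\le C\theta^i$ along the multiples of $d$.

By comparison, the same $\alpha,\beta$ bound $u_j'/u_j$ and $v_j/v_j'$ for all $j\ge i$. Then \eqref{h1} shows that $\lambda_j'$ and $\pi_j'$ lie between $\alpha/\beta$ and $\beta/\alpha$ times $\lambda_j$ and $\pi_j$. This is the first bound. If $\lambda_0,\lambda_0'\succeq I/L$, we start at $i=0$ with $\beta=1/\alpha=1+L\|\lambda_0-\lambda_0'\|$.

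The second bound is the image of the first under \eqref{dual}. In the dual form of \eqref{minor}, the lower bound comes from $Q\succ0$. The upper bound comes from the boundedness of $\Pi_j/v_j=\pi_j/b_j$ and of $v_{j-1}/v_j=b_{j-1}/(a_{j-1}b_j)$.\qed

\subsection{Proof of Lemma~\ref{lem:prop}}

Use the notation of \eqref{wood}, and let $E=(I+PS)^{-1}$. Then
\[
(I+P^\circ\lambda)(I+bQ\lambda)^{-1}A=A\{I+R(P,S)(\lambda'-S)\}=AE(I+P\lambda').
\]
Equivalently,
\begin{equation}\label{id1}
(I+P^\circ\lambda)^{-1}AE=(I+bQ\lambda)^{-1}A(I+P\lambda')^{-1}.
\end{equation}
Multiplying on the left by $E\T A\T\lambda$ gives
\begin{equation}\label{id2}
E\T A\T R(\lambda,P^\circ)AE=\frac1{\rho a}E\T(\lambda'-S)(I+P\lambda')^{-1}=\frac1{\rho a}\{R(\lambda',P)-R(S,P)\}.
\end{equation}

Let $\Omega_t$ be the event that $\|P_t\|\le M$ and that $\delta(\lambda_h;P_t,\pi_h)\le\varepsilon'$ for all $h\le j$, for both solutions $\lambda_0=\Lambda$ and $\lambda_0=S$. Theorem~\ref{th:steady} gives the required probability. Work conditionally on $\cF_t$, on $\Omega_t$. By \eqref{step2}, $\delta(\lambda_i;P_{t+h-i},\pi_i)=O(\varepsilon'+N^{-1/2})$ in $L^2$ for $i\le h\le j$.

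For a unit vector $g$, put $g_l=\Phi_{t+l,t}g$ and $\chi_l(\lambda)=\E[g_l\T R(\lambda,P_{t+l})g_l\mid\cF_t]$. The vector $g_{l+1}$ is $\cF_{t+l}$-measurable, and its norm has bounded conditional moments. So \eqref{step1}, with $T$ of rank one, and \eqref{id2} give
\[
\chi_{h-i}(\lambda_i)=\frac{\chi_{h-i-1}(\lambda_{i+1})-\chi_{h-i-1}(S)}{\rho a_i}+O(\varepsilon'+N^{-1/2}),\qquad i<h .
\]
Iterating,
\[
\chi_h(\Lambda)+\sum_{i=1}^h\omega_i\chi_{h-i}(S)=\omega_h\,g\T R(\lambda_h,P_t)g+O(\varepsilon'+N^{-1/2}).
\]
For $\Lambda=S$, this is the triangular system which defines $g\T V_h(P_t)g$. Substituting its solution gives the case of general $\Lambda$. The errors are uniform in $g$, and it remains to take $\varepsilon'$ small.\qed

\subsection{Proof of Lemma~\ref{lem:all}}

We use the following result.

\begin{quote}
(MSY) \emph{Let finitely many self-adjoint elements of a tracial $W^*$-probability space have finite free Fisher information. Suppose that a $k\times k$ matrix of noncommutative polynomials, evaluated at these elements, has a nonzero kernel. Then it is the product of a $k\times(k-1)$ and a $(k-1)\times k$ matrix of polynomials.}
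\end{quote}

This is part of the main theorem of \cite{MSY}. The hypothesis there is maximality of the quantity $\Delta$ of \cite{CS}, which follows from finite free Fisher information. The latter holds for any tuple to which a free semicircular family has been added \cite{Vo}.

\medskip\noindent\emph{A limit of the ensemble.} Take $t=n$ and regard $X_t=FX_{t-1}^a+Q^{1/2}W_t$ as a $d\times\kappa$ array of $n\times n$ blocks. By Theorem~\ref{th:steady}, $\av{TG(\Lambda,P_t)}$ converges in probability. By equicontinuity the convergence is locally uniform in $\Lambda$. By Lemma~\ref{lem:prop}, the negative part of each $V_j(P_t)$ tends to zero in norm, in probability.

Along a subsequence, we can fix bounded realizations $B_n$ of $FX_{t-1}^a$ for which these statements hold conditionally, and whose blocks converge in $*$-moments. By asymptotic freeness \cite[Section 5.4]{AGZ}, the array $B_n+Q^{1/2}W_t$ converges in $*$-moments to $\mathbf x=\mathbf b+Q^{1/2}\mathbf c$. The entries of $\mathbf c$ form a free circular family, free from $\mathbf b$. Thus (MSY) applies to the real and imaginary parts of the entries of $Q^{-1/2}\mathbf x$.

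Put $\mathbf p=\mathbf x\mathbf x^*$, and keep the notation $\av\cdot$ for the limiting trace. For the solution with $\lambda_0=\Lambda$,
\[
1/a_0=1+\av{QR(\Lambda,\mathbf p)},\qquad b_0=1-\av{\mathbf pR(\Lambda,\mathbf p)}.
\]
Hence $a_0$, $b_0$ and $\Gamma$ are holomorphic functions of $\Lambda$ near $\lambda_*$. Also
\begin{equation}\label{pos}
V_j(\mathbf p)\succeq0,\qquad\av{\Sigma V_j(\mathbf p)}=f_j .
\end{equation}

\medskip\noindent\emph{Meromorphic continuation.} By \eqref{lip}, the derivative of $\Gamma$ at $\lambda_*$ has spectral radius less than one. So there are a norm on complex symmetric matrices and a ball $\mathbb B$ centred at $\lambda_*$ on which $|\Gamma(\lambda)-\lambda_*|\le\theta|\lambda-\lambda_*|$. Shrinking $\mathbb B$, we may assume that $1/a_0$ and all $R(\cdot,P)$ with $\|P\|\le M$ are holomorphic and uniformly bounded on it. By Montel's theorem, the operator
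\[
(\mathcal L\chi)(\lambda)=\frac{\chi(\Gamma(\lambda))}{\rho a_0(\lambda)}
\]
is compact on the bounded holomorphic functions on $\mathbb B$; this device goes back to \cite{Ru}.

Let $\lambda_j=\Gamma^j(S)$, and choose $J$ with $\lambda_J\in\mathbb B$. If $\chi$ is also defined at $\lambda_0,\dots,\lambda_{J-1}$, then for small $z$
\begin{equation}\label{res}
\sum_{j\ge0}\omega_j\chi(\lambda_j)z^j=\sum_{j<J}\omega_j\chi(\lambda_j)z^j+\omega_Jz^J\bigl[(I-z\mathcal L)^{-1}\chi\bigr](\lambda_J).
\end{equation}
The right side is meromorphic on $\mathbb C$. Taking $\chi=1$ continues $U$, and taking the matrix elements of $R(\cdot,P)$ continues $V(\cdot,P)$. The poles of $V(\cdot,P)$ lie among the zeros of $U$ and the poles of the resolvent, with orders bounded independently of $P$. On a circle avoiding these points, $\|V(z,P)\|$ is bounded uniformly in $n$ and in $\|P\|\le M$. By Cauchy's estimates, the lemma follows once we show that $V(\cdot,P)$ has no pole in $|z|<1/r$.

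\medskip\noindent\emph{Removal of the poles.} Let $|z_0|<1/r$. Then $1/U$ is holomorphic at $z_0$. So each coefficient of the principal part at $z_0$ of \eqref{res} divided by $U$ is a linear functional $\ell(\chi)$, coming from the principal part of the resolvent.

The functions vanishing to order $k$ at $\lambda_*$ form an $\mathcal L$-invariant subspace. By the Schwarz lemma, $\mathcal L$ has norm at most $C\theta^k$ on it. For large $k$, the resolvent restricted to this subspace is regular at $z_0$, so $\ell$ vanishes there. Thus $\ell(\chi)$ is a finite linear combination of $\chi$ and its derivatives at $\lambda_*$.

It follows that $\ell(R(\cdot,P))$ is a polynomial in $P$, $(I+P\lambda_*)^{-1}$ and constant $d\times d$ matrices. For $P=XX^*$, each of its $d^2$ blocks can be written as $\mathsf u\mathsf L^{-1}\mathsf v$. Here $\mathsf u$, $\mathsf L$, $\mathsf v$ are a row, a square matrix and a column of polynomials in the blocks of $X$ and $X^*$, independent of $n$. The matrix $\mathsf L$ is block triangular with copies of $I+P\lambda_*$ on its diagonal. It is therefore invertible at $\mathbf x$ and at every matrix $X$.

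By \eqref{pos} and $\Sigma\succ0$, the $L^1$ norm of $V_j(\mathbf p)$ is at most $Cf_j$. Hence $V(\cdot,\mathbf p)$ is holomorphic in $|z|<1/r$ with values in $L^1$, and $\ell(R(\cdot,\mathbf p))=0$. At $\mathbf x$, the matrix
\[
\begin{pmatrix}0&\mathsf u\\ \mathsf v&\mathsf L\end{pmatrix}
\]
thus has Schur complement zero, and so has a nonzero kernel. By (MSY), it factors through the size of $\mathsf L$. At any $X\in\mathbb R^{p\times N}$ its rank is then at most the rank of $\mathsf L(X)$, which forces $\mathsf u\mathsf L^{-1}\mathsf v=0$ there. All principal parts of $V(\cdot,XX\T)$ in $|z|<1/r$ therefore vanish.\qed

\section{Concluding remarks}\label{sec:end}

For the systems considered here, the long-time behaviour of the filter is decided by the $d$-dimensional equations \eqref{sys}. We draw three conclusions.
\begin{enumerate}
\item[(a)] The ensemble covariance settles whether or not the filter tracks the signal. Theorem~\ref{th:steady} holds on both sides of the threshold.
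\item[(b)] In the large-dimensional limit, the worst direction and the average direction have the same mean square growth factor. This is why one scalar sequence determines the threshold.
\item[(c)] The inflation required depends on the whole model. Rapidly decaying modes enter $a_*$, and can cause divergence in modes to which they are not dynamically coupled.
\end{enumerate}

We have not treated localization, perturbed observations, or ensembles which violate (A2), and we obtain no rate of convergence in \eqref{rate}. The proof of Lemma~\ref{lem:all} uses that $\Gamma$ acts on a space of fixed dimension. An exact criterion for arbitrary sequences of models remains open.

\appendix
\section{Resolvent estimate for one forecast step}

Deterministic equivalents for information-plus-noise matrices are well known, see \cite{DS,HLNV}. We need a version in which the two scalar equations hold only approximately. The proof uses the method of characteristics, as in \cite{SW}.

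\begin{proposition}\label{prop:step}
Let $B$ be a deterministic $p\times N$ matrix and $X=B+Q^{1/2}W$, with $W$ as in \eqref{filter}. Let $\lambda\succeq0$ and $a,b\in(0,1]$. Put $P^\circ=aBB\T+bQ$ and
\[
\varepsilon^\circ=\bigl|1+\av{QR(\lambda,P^\circ)}-1/a\bigr|+\bigl|1-\av{P^\circ R(\lambda,P^\circ)}-b\bigr| .
\]
Then, for every $p\times p$ matrix $T$,
\[
\bigl(\E|\tr T\{G(\lambda,XX\T)-G(\lambda,P^\circ)\}|^2\bigr)^{1/2}\le C\|T\|_1(\varepsilon^\circ+N^{-1/2}),
\]
where $C$ depends only on bounds for $\|\lambda\|$, $\|Q\|$ and $p/N$.
\end{proposition}

\begin{proof}
Let $W(\tau)$, $0\le\tau\le1$, be a matrix Brownian motion with $W(1)=W$. Put $Q'=\lambda^{1/2}Q\lambda^{1/2}$, $\mu=1/a-1$, $Z=\lambda^{1/2}\{B+Q^{1/2}W(\tau)\}$ and
\[
\mathbf G(\tau)=\begin{pmatrix}I+(1-\tau)bQ'&Z\\-Z\T&\{1+(1-\tau)\mu\}I\end{pmatrix}^{-1}.
\]
The matrix being inverted has symmetric part at least $I$, so $\|\mathbf G\|\le1$. The block $\mathbf G_{11}$ equals $G(\lambda,P^\circ)$ at $\tau=0$ and $G(\lambda,XX\T)$ at $\tau=1$.

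Let $\varepsilon(\tau)=|b-\av{\mathbf G_{22}}|+|\mu-\av{Q'\mathbf G_{11}}|$. At $\tau=0$, the Schur complement formula gives
\[
\av{\mathbf G_{22}}=a\{1-\av{P^\circ R(\lambda,P^\circ)}+b\av{QR(\lambda,P^\circ)}\},
\]
so that $\varepsilon(0)\le2\varepsilon^\circ$. By It\^o's formula,
\[
d\mathbf G=-\mathbf G\begin{pmatrix}0&dZ\\-dZ\T&0\end{pmatrix}\mathbf G
+\mathbf G\begin{pmatrix}(b-\av{\mathbf G_{22}})Q'&N^{-1}Q'\mathbf G_{21}\T\\ N^{-1}\mathbf G_{12}\T Q'&(\mu-\av{Q'\mathbf G_{11}})I\end{pmatrix}\mathbf G\,d\tau .
\]
For a fixed matrix $\mathbf T$, the martingale part of $\tr\mathbf T\mathbf G$ has quadratic variation at most $C\|\mathbf T\|_1^2/N$. Its drift is at most $C\|\mathbf T\|_1\{\varepsilon(\tau)+1/N\}$ in absolute value. Hence
\[
\|\tr\mathbf T\{\mathbf G(\tau)-\mathbf G(0)\}\|_{L^2}\le C\|\mathbf T\|_1\Bigl(N^{-1/2}+\int_0^\tau\|\varepsilon(s)\|_{L^2}\,ds\Bigr).
\]
Take $\mathbf T=\operatorname{diag}(0,I/N)$ and $\mathbf T=\operatorname{diag}(Q'/N,0)$. Gronwall's lemma gives $\|\varepsilon(\tau)\|_{L^2}\le C(\varepsilon^\circ+N^{-1/2})$. The choice $\mathbf T=\operatorname{diag}(T,0)$ finishes the proof.
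\end{proof}

\end{document}
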